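# Optimal state measurements with rebits: one rebit is worth two copies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a $d$-dimensional quantum state can be reconstructed from $N$ copies of its real-amplitude encoding (rebit). For states of rank at most $r=o(d)$, the minimax infidelity is $[1+o(1)]\,dr/(2N+dr)$, uniformly in $N$ and in the spectrum. Rebits therefore need half as many samples as the best collective measurement on ordinary copies. For every rank, including full rank, the minimax infidelity is $[1+o(1)]\,[r(2d-r)-1]/(4N)$ when the nonzero eigenvalues are bounded below by $\lambda\le 1/(2r)$ and $N\gg d/\lambda$. For pure states, a direct measurement with one pointer qubit, acting on one rebit at a time, reaches the optimum as soon as $N\gg d$. For mixed states the gain requires joint measurements, and we construct one that attains it.

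## I. Introduction

Every prediction about a quantum system is computed from its state, and each measurement of that state consumes a sample. The basic question of state determination is how small the error can be made with $N$ samples.

For quantum state tomography (QST) on identical copies, much is known. The optimal mean infidelity for pure states is exactly $(d-1)/(N+d)$ [1]. The random purification channel [2] reduces mixed states to pure states, which gives $(dr-1)/(N+dr)$ for rank $r$ [3] and a simple way to attain the Holevo bound [4]. The optimal orders of magnitude are also known when only a few copies can be measured together [5].

Direct state measurement (DSM) reads the amplitudes from a pointer [6]. It works at strong coupling [7] and without scanning [8]. Ho [9] proposed applying DSM to a rebit, in which an extra qubit labels the real and imaginary parts of the state. His simulations showed an advantage over DSM and over QST with mutually unbiased bases for pure states. For generic mixed states they showed none.

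A rebit contains the state together with its complex conjugate, and conjugation is known to help. Antiparallel spins beat parallel ones [10], and for pure qubits they give infidelity $1/(2N)$ asymptotically [11]. A single pair of conjugate qudits was treated in Ref. [12], and conjugate coherent states in Ref. [13]. The closest general result is due to Miyazaki and Matsumoto [14]. They showed that real encodings and conjugate pairs make the quantum Cramér–Rao bound attainable; see also Ref. [15]. That statement concerns a fixed regular model as $N\to\infty$. It does not say how large $N$ must be compared with $d$, what happens near vanishing eigenvalues, or what is optimal at constant accuracy.

In this work we answer these questions with finite-sample upper and lower bounds whose leading constants agree. Our main result, Theorem 2, is that a rebit is worth two copies for all low-rank states and all sample sizes. Theorem 1 realizes the gain for pure states with a direct measurement, and Theorem 3 treats arbitrary rank. At fixed $d$, the limiting constants in Theorems 1 and 3 are the Cramér–Rao values expected from Ref. [14]. What those two theorems add is a minimax guarantee that is uniform in the dimension.

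Section II defines the resource and the figure of merit. Section III gives the procedures and their accuracy, and Sec. IV concludes. The proofs are in Appendices A–C.

## II. Rebit and its information content

Throughout, $d\ge2$, and $C,c$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_1$ for the Euclidean (Frobenius), operator and trace norms.

The rebit of $\psi\in\mathbb C^d$ is

$$
|\tilde\psi\rangle=|\mathrm{Re}\,\psi\rangle|0\rangle+|\mathrm{Im}\,\psi\rangle|1\rangle
=\frac{|\psi\rangle|{-i}\rangle+|\psi^*\rangle|{+i}\rangle}{\sqrt2},\tag{1}
$$

where $|{\pm i}\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$. This map is a real-linear isometry onto $\mathbb R^{2d}$.

For mixed states, Ref. [9] uses the operator $|0\rangle\langle0|\otimes\mathrm{Re}\,\rho+|1\rangle\langle1|\otimes\mathrm{Im}\,\rho$, which is not Hermitian unless $\rho$ is real. We use instead the real density matrix

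$$
\tilde\rho=\tfrac12\,\rho\otimes|{-i}\rangle\langle{-i}|+\tfrac12\,\rho^*\otimes|{+i}\rangle\langle{+i}|.\tag{2}
$$

We identify a purification of $\rho$ with a $d\times r$ matrix $\Psi$ satisfying $\Psi\Psi^\dagger=\rho$. The state $\tilde\rho$ is obtained from $\tilde\Psi$ by discarding the environment and dephasing the extra qubit in the basis $|{\pm i}\rangle$.

A circuit that prepares $\Psi$ prepares $\tilde\Psi$ once its gates are replaced by their real forms [16]. However, no channel turns an unknown $\rho$ into $\tilde\rho$. Reading the extra qubit would then implement transposition, which is not completely positive. Rebits must therefore be supplied by the source, and $N$ counts the rebits supplied.

We use the fidelity $F(\rho,\hat\rho)=\|\sqrt\rho\sqrt{\hat\rho}\|_1^2$. For pure states, $1-F$ is the square of the trace distance used in Ref. [9]. For a class $\mathcal S$ of states, define

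$$
\mathcal R_N(\mathcal S)=\inf\ \sup_{\rho\in\mathcal S}\ \mathbb E\,[1-F(\rho,\hat\rho)],
$$

where the infimum runs over all measurements on $\tilde\rho^{\otimes N}$ and all state-valued estimates $\hat\rho$. Let $\mathcal S_r$ be the states of rank at most $r$. Let $\mathcal S_{r,\lambda}$ be the states of rank $r$ whose nonzero eigenvalues are at least $\lambda$.

Our lower bounds hold even for an observer who receives $\tilde\Psi^{\otimes N}$ for a worst-case purification $\Psi$. They start from the following form of the Braunstein–Caves inequality [17].

**Lemma 1.** Let the unit vector $\Psi$ depend smoothly on a real parameter. For any measurement on $\Xi=\tilde\Psi^{\otimes N}$, or on $\Xi=\Psi^{\otimes N/2}\otimes\Psi^{*\otimes N/2}$, the outcome density $p$ obeys

$$
\int(\partial p)^2/p\le4N\|\partial\Psi\|^2.
$$

*Proof.* Write $p(y)=\langle\Xi|E(y)|\Xi\rangle$ with $E(y)\ge0$. Then

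$$
(\partial p)^2=4\,[\mathrm{Re}\langle\Xi|E|\partial\Xi\rangle]^2\le4p\,\langle\partial\Xi|E|\partial\Xi\rangle,
$$

so the integral is at most $4\|\partial\Xi\|^2$. Let $i\alpha_l$ be the overlap of the $l$th tensor factor with its own derivative. Then $\|\partial\Xi\|^2=N\|\partial\Psi\|^2+(\sum_l\alpha_l)^2-\sum_l\alpha_l^2$. In both cases $\sum_l\alpha_l=0$. ∎

## III. State measurement with rebits

### A. For pure states

The scheme of Ref. [9] scans over basis projectors and postselects. On average at most $N/d^2$ events enter its estimate, and these give only the moduli of the real and imaginary parts. We instead couple the pointer to one adaptively chosen projector and keep every outcome. This combines strong, scan-free DSM [7,8] with two-stage estimation [18].

Let $x=\tilde\psi\in\mathbb R^D$ with $D=2d$. Assume $N\ge16d$; otherwise output any state.

**Step 1.** Measure $N_1=\lceil\sqrt{dN}\rceil$ rebits separately with the uniform rank-one measurement on $\mathbb C^D$. Average $(D+1)|v\rangle\langle v|-I$ over the outcomes $v$, and let $u$ be a real unit top eigenvector of the real part of this average.

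**Step 2.** Choose a real orthonormal basis $b_1,\dots,b_D$ with $\langle b_j,u\rangle=D^{-1/2}$. Couple each remaining rebit to a pointer in $|0\rangle$ through $\exp(-i\frac\pi2|u\rangle\langle u|\otimes\sigma^y)$. Measure the rebit in the basis $b_j$ and the pointer in $\sigma^x$, with outcome $\xi=\pm1$.

Put $a=\langle u,x\rangle$ and $y=x-au$. The coupled state is $y\otimes|0\rangle+a\,u\otimes|1\rangle$. With $y_j=\langle b_j,y\rangle$,

$$
P(j,\xi)=\tfrac12\Big(y_j+\frac{\xi a}{\sqrt D}\Big)^2,\qquad
a\,y_j=\frac{\sqrt D}{2}\,[P(j,+)-P(j,-)].\tag{3}
$$

The amplitudes are thus read linearly, with their signs.

**Step 3.** Let $\bar w$ be the average of $w=\frac{\sqrt D}{2}\xi b_j$ over the runs of Step 2. Output the normalized complex vector encoded by $\hat x=u+(I-uu^T)\bar w$.

**Theorem 1.** For every $\psi\in\mathbb C^d$ and $N\ge1$, this procedure satisfies

$$
\mathbb E[1-F]\le\frac{d-1}{2N}\Big(1+C\sqrt{d/N}\Big).
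$$

Every measurement on $\tilde\psi^{\otimes N}$, collective or not, has worst-case mean infidelity at least $(d-1)/(2N+d+1)$.

The proofs are in Appendices A and C. For $N\gg d$, this single-copy procedure is optimal among all measurements on rebits. Its infidelity is half of the exact collective optimum $(d-1)/(N+d)$ for ordinary copies.

### B. For mixed states

Measuring the states $\tilde\rho$ one at a time cannot help. Let $E$ be a measurement operator, with diagonal blocks $E_-$ and $E_+$ in the basis $|{\mp i}\rangle$. Then

$$
\mathrm{Tr}(E\tilde\rho)=\mathrm{Tr}\big[\rho\,(E_-+E_+^T)/2\big].
$$

The operators $(E_-+E_+^T)/2$ form a measurement on $\rho$. Every single-copy strategy on $\tilde\rho$, adaptive or not, can therefore be run on ordinary copies. This agrees with the absence of a gain reported in Ref. [9].

Our joint measurement uses the following result [2,3]. For all $m,d,r$ there is a channel which, for every $\rho=\Psi\Psi^\dagger\in\mathcal S_r$, maps $\rho^{\otimes m}$ to the average of $(|\Psi U\rangle\langle\Psi U|)^{\otimes m}$ over Haar-random $U\in U(r)$.

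Fix $t\in(0,\frac12]$ and set $\mu=N-3\sqrt{N\ln N}$. We assume $N\ge N_0$, where $N_0\geq16$ is an absolute constant that ensures $\mu\ge N/2$. For smaller $N$ we output any state. A *standard Gaussian matrix* has independent circular complex Gaussian entries with $\mathbb E|G_{jl}|^2=1$.

**Step 1 (sorting).** Draw a Poisson number $m$ with mean $\mu$. If $m>N$, output any state. Otherwise measure the extra qubits of $m$ rebits in the basis $|{\pm i}\rangle$. Apart from the cutoff, this yields independent Poisson numbers of copies of $\rho$ and of $\rho^*$, each with mean $\mu/2$.

**Step 2 (purification).** Apply the random purification channel to each group, and embed each symmetric output in the Fock space of $dr$ modes. A Poisson mixture of tensor powers is a phase-averaged coherent state, and the Haar average already includes the phase. The two registers are therefore *exactly* a mixture of products of coherent states with amplitudes

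$$
\sqrt{\mu/2}\,\Psi_1\quad\text{and}\quad\sqrt{\mu/2}\,\Psi_2^*,\qquad\Psi_l=\Psi U_l.
$$

The unitaries $U_1,U_2$ are unknown, and we condition on them.

**Step 3 (alignment).** Split off a fraction $t$ of the intensity of each register and measure it by heterodyne detection. Rescaling, and conjugating the second outcome, gives

$$
X_l=\Psi_l+\nu G_l,\qquad\nu^2=\frac{2}{t\mu},
$$

with independent standard Gaussian $G_1,G_2$. Choose a unitary $W$ with $W^\dagger X_2^\dagger X_1\ge0$. Apply the passive transformation $\alpha\mapsto\alpha W^*$ to the remainder of the second register.

**Step 4 (joint readout).** For each pair of corresponding modes, measure the normal operator $\hat a+\hat b^\dagger$, as in Ref. [13]. On $|\alpha\rangle|\beta\rangle$ its outcome is $\alpha+\beta^*$ plus a standard Gaussian. After rescaling we obtain

$$
Y=M+\sigma G,\qquad M=\frac{\Psi_1+\Psi_2W}{2},\qquad\sigma^2=\frac1{2(1-t)\mu},\tag{4}
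$$

where $G$ is standard Gaussian and independent of everything before. Output $\hat\rho=YY^\dagger/\|Y\|^2$.

The noise variance in Eq. (4) is about $1/(2N)$, compared with $1/N$ for heterodyne detection of $N$ purified copies. The difficulty is that the two purifications have unrelated environment bases. Estimating one such basis from a small part of the data is an idea of Ref. [4]. Here we must align two of them, with an error bound that survives vanishing eigenvalues.

**Theorem 2.** For all $1\le r\le d$ and $N\ge1$,

$$
\frac{r(d-r)}{2N+r(d+r)}\ \le\ \mathcal R_N(\mathcal S_r)\ \le\ \Big[1+C\Big(\frac rd\Big)^{1/4}\Big]\frac{dr}{2N+dr}.\tag{5}
$$

The proofs are in Appendices B and C. The left side is at least $(1-2r/d)\,dr/(2N+dr)$, so the bounds match whenever $r=o(d)$. In that regime, a mean infidelity $\varepsilon$ bounded away from one requires

$$
N=[1+o(1)]\,\frac{dr(1-\varepsilon)}{2\varepsilon}
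$$

rebits, and this number suffices.

For comparison, the minimax infidelity with ordinary copies is at most $(dr-1)/(N+dr)$ [1,3]. The proof of our lower bound also shows that it is at least $r(d-r)/[N+r(d+r)]$. The saving is thus asymptotically a factor of exactly two.

### C. For full-rank and nearly-pure states

When $r$ is comparable to $d$, a sizable part of the noise in Eq. (4) only rotates the environment and leaves $\hat\rho$ unchanged to first order. The same procedure, with a different $t$, then attains a smaller constant. Let

$$
k=r(2d-r)-1
$$

be the number of real parameters of a rank-$r$ state.

**Theorem 3.** For all $1\le r\le d$, $0<\lambda\le1/(2r)$ and $N\ge r/\lambda$,

$$
\frac{k}{4N}\Big(1-C\sqrt{\frac{dr}{N}}\Big)\le\mathcal R_N(\mathcal S_{r,\lambda})\le\frac{k}{4N}\Big[1+C\Big(\frac{r}{\lambda N}\Big)^{1/3}\Big].\tag{6}
$$

The proofs are again in Appendices B and C. For $\lambda$ of order $1/r$, the bounds match once $N\gg dr$, which is necessary for small infidelity in any case.

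The nearly-pure states $(1-p)|\psi\rangle\langle\psi|+pI/d$ of Ref. [9], with $p\le\frac12$, are covered by the upper bound with $r=d$ and $\lambda=p/d$. For qubits the asymptotic infidelity is $3/(4N)$. The collective optimum for ordinary copies is $(3+2\ell)/(4N)$, where $\ell$ is the length of the Bloch vector [19].

Theorems 2 and 3 also hold when the input is $N/2$ copies of $\rho$ and $N/2$ copies of $\rho^*$. Lemma 1 covers the lower bounds. For the upper bounds, one draws the two Poisson numbers of Step 1 directly.

## IV. Conclusions

We have found the optimal accuracy of state measurements with rebits. For low-rank states it equals, to leading order and at every sample size, the accuracy obtainable from twice as many ordinary copies. For every rank, the Cramér–Rao value is the minimax risk once $N\gg d/\lambda$. Pure states need only a direct single-copy measurement, while any gain from the mixed rebit $\tilde\rho$ requires joint measurements.

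We have not determined the sharp constant when $r$ is proportional to $d$ and either $N=O(dr)$ or eigenvalues of order $r/N$ are allowed. Our joint procedure also requires a known bound on the rank.

## Appendix A: Accuracy of the direct scheme

For $N<16d$ the upper bound of Theorem 1 exceeds one if $C$ is large, so assume $N\ge16d$.

Let $\hat L$ be the average formed in Step 1. Guţă, Kahn, Kueng and Tropp proved, in the proof of Theorem 2 of Ref. [20], that

$$
\Pr\big[\|\hat L-xx^T\|_\infty\ge\tau\big]\le2e^{CD-cN_1\tau^2}.
$$

We use this only for $\tau\le\frac12$. Taking the real part of $\hat L$ does not increase the error.

Put $s=\|y\|=\sqrt{1-a^2}$. If the error is $\tau\le\frac12$, the top eigenvalue is at least $1-\tau$. Projecting the eigenvalue equation orthogonally to $x$ then gives $s\le\tau/(1-\tau)\le2\tau$. Since also $s\le1$, integrating the tail gives

$$
\mathbb E s^6\le C(d/N_1)^3\le C(d/N)^{3/2}.\tag{A1}
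$$

Now condition on $u$, and put $\Pi=I-uu^T$. Let $Q$ project orthogonally to the rebits of $\psi$ and $i\psi$, so that $Q$ has rank $D-2$. Because $\|\hat x\|\ge1$,

$$
1-F=\|Q\hat x\|^2/\|\hat x\|^2\le\|Q\hat x\|^2.
$$

By Eq. (3), $\mathbb E\hat x=u+ay=s^2u+ax$. Since $Qx=0$ and $\|Qu\|\le s$, the squared bias is at most $s^6$. Equation (3) also gives

$$
\mathbb E\|Q\Pi w\|^2=\frac D4\sum_j\Big(y_j^2+\frac{a^2}{D}\Big)\|Q\Pi b_j\|^2\le\frac{Ds^2+D-2}{4}.
$$

Hence

$$
\mathbb E[1-F]\le\mathbb Es^6+\frac{d-1+d\,\mathbb Es^2}{2(N-N_1)}.
$$

We have $\mathbb Es^2\le C\sqrt{d/N}$ by Eq. (A1), and $N/(N-N_1)\le1+4\sqrt{d/N}$. The upper bound of Theorem 1 follows. ∎

## Appendix B: Accuracy of the joint scheme

A Poisson variable with mean $\mu$ exceeds $\mu+z$ with probability at most $e^{-z^2/[2(\mu+z)]}$. The cutoff in Step 1 therefore adds at most $N^{-2}$ to the risk. The same holds when two Poisson numbers of mean $\mu/2$ are each cut off at $N/2$. It remains to analyze Eq. (4) without the cutoff.

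By Uhlmann's theorem, for any purification $\Phi$ of $\rho$ and any scalar $\kappa$,

$$
1-F(\rho,\hat\rho)\le1-\frac{|\mathrm{Tr}\,\Phi^\dagger Y|^2}{\|Y\|^2}\le\|\kappa Y-\Phi\|^2.\tag{B1}
$$

### 1. The alignment error

Write $\Psi_2=\Psi_1V$ with $V$ unitary. Let $v_1,\dots,v_r$ be an orthonormal eigenbasis of $VW$, with eigenvalues $e^{i\phi_j}$ and $|\phi_j|\le\pi$. Define a purification $\Phi$ of $\rho$ by $\Phi v_j=e^{i\phi_j/2}\Psi_1v_j$. Put $s_j=\|\Psi_1v_j\|$ and $c_j=\cos(\phi_j/2)\in[0,1]$. Then

$$
Mv_j=c_j\,\Phi v_j,\qquad\sum_js_j^2=1.\tag{B2}
$$

**Lemma 2.** There is a random variable $g$ such that $s_j\sin(|\phi_j|/2)\le g$ for all $j$, and

$$
\mathbb Eg^4\le C\,dr\,\sigma^4/t^2.
$$

*Proof.* The matrix $G_2'=G_2V^\dagger$ is standard Gaussian and independent of $G_1$. By the choice of $W$,

$$
(\Psi_1+\nu G_2')^\dagger(\Psi_1+\nu G_1)=VW\,(W^\dagger X_2^\dagger X_1),
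$$

and the last factor is positive semidefinite. Taking the expectation value in $v_j$, as in the argument of Horn and Steinberg [21], gives

$$
s_j^2+z_j\in e^{i\phi_j}[0,\infty),\qquad|z_j|\le g_1s_j+g_2.
$$

Here

$$
g_1=\nu\big(\|\Pi G_1\|_\infty+\|\Pi G_2'\|_\infty\big),\qquad g_2=\nu^2\|G_2'^\dagger G_1\|_\infty,
$$

and $\Pi$ projects onto the range of $\Psi_1$.

If $|z_j|<s_j^2$, then $|\phi_j|<\pi/2$ and $|\sin\phi_j|\le|z_j|/s_j^2$. So for every $j$ with $s_j>0$,

$$
s_j\sin(|\phi_j|/2)\le\min\{s_j,\ g_1+g_2/s_j\}\le g_1+\sqrt{g_2}=:g.
$$

The case $s_j=0$ is trivial.

A standard Gaussian $p\times q$ matrix satisfies $\mathbb E\|G\|_\infty^4\le C(p+q)^2$ [22]. Since $\Pi$ has rank at most $r$, we get $\mathbb Eg_1^4\le C\nu^4r^2$. Conditioning on $G_2'$ and projecting $G_1$ onto its range gives $\mathbb Eg_2^2\le C\nu^4dr$. Finally, $\nu^2\le4\sigma^2/t$. ∎

### 2. Upper bound of Theorem 2

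Put $n=dr$, $t=\frac12(r/d)^{1/4}$ and $\kappa=1/(1+n\sigma^2)$. Note that $n^{-1/4}\le2t$.

If $N\le\max\{N_0,n^{3/4}\}$, the claim is trivial. Indeed, $1=(1+2N/n)\,n/(2N+n)$ and $2N/n\le Ct$.

Otherwise, we use

$$
(1-\kappa c_j)^2\le(1-\kappa)^2+2\kappa(1-c_j),\qquad1-c_j\le\sin^2(\phi_j/2).
$$

Equations (B1) and (B2) and Lemma 2 give

$$
\mathbb E[1-F]\le\mathbb E\sum_js_j^2(1-\kappa c_j)^2+\kappa^2n\sigma^2\le(1-\kappa)+2\kappa r\,\mathbb Eg^2.
$$

Here $r\,\mathbb Eg^2\le Cn\sigma^2\sqrt{r/d}\,/t\le Ct\,n\sigma^2$, and $\kappa n\sigma^2=1-\kappa$. Therefore

$$
\mathbb E[1-F]\le(1+Ct)\,\frac{n}{n+2(1-t)\mu}.
$$

Replacing $(1-t)\mu$ by $N$ costs a relative error of at most

$$
Ct+\frac{C\sqrt{N\ln N}}{N+n}\le Ct+Cn^{-1/4}\le Ct.
$$

The cutoff costs a relative error of at most $(2N+n)/(nN^2)\le3/N\le Ct$. ∎

### 3. Upper bound of Theorem 3

Put $\beta=r/(\lambda N)\in[1/N,1]$ and $t=\frac12\beta^{1/3}$. For $N<N_0$ the claim is trivial with $C$ large. Otherwise $\sigma^2\le2/N$. Note also that $k\ge dr/2$.

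Let $\Delta=M-\Phi$. Since $s_j^2\ge\lambda$, Lemma 2 gives

$$
\mathbb E\|\Delta\|^2\le\mathbb E\sum_js_j^2\sin^4(\phi_j/2)\le\frac r\lambda\,\mathbb Eg^4\le Ct\,k\sigma^2.\tag{B3}
$$

Condition on Step 3. Decompose the noise orthogonally, with respect to the inner product $\mathrm{Re}\,\mathrm{Tr}A^\dagger B$, as

$$
\sigma G=\gamma\Phi+\Phi\Omega+H,\qquad\gamma\in\mathbb R,\quad\Omega^\dagger=-\Omega.
$$

The three parts have real dimensions $1$, $r^2$ and $k$, and each real coordinate has variance $\sigma^2/2$. Apply Eq. (B1) with the purification $\Phi e^\Omega$ and the scalar $1-\gamma$. The relevant difference is

$$
(1-\gamma)Y-\Phi e^\Omega=(H+\Delta)-\gamma(\Delta+\sigma G)-\Phi(e^\Omega-I-\Omega).\tag{B4}
$$

Since $H$ is conditionally centered,

$$
\mathbb E\|H+\Delta\|^2=\tfrac12k\sigma^2+\mathbb E\|\Delta\|^2\le\tfrac12k\sigma^2(1+Ct).
$$

For the second term, $\mathbb E\|\gamma\Delta\|^2=\frac12\sigma^2\,\mathbb E\|\Delta\|^2$ and $\mathbb E\|\gamma\sigma G\|^2=\frac12\sigma^4(dr+1)$. Both are at most $C\beta k\sigma^2$.

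The third term has norm at most $\frac12\|\Phi\Omega^2\|$. Work in a basis where $\Phi^\dagger\Phi=\mathrm{diag}(\lambda_i)$. The entries $\Omega_{ij}$ with $i\le j$ are independent Gaussians, with

$$
w_{ij}:=\mathbb E|\Omega_{ij}|^2=\frac{\sigma^2}{\lambda_i+\lambda_j}.
$$

Wick's formula, together with $\lambda_iw_{ij}\le\sigma^2$ and $w_{ij}\le\sigma^2/(2\lambda)$, gives

$$
\mathbb E\|\Phi\Omega^2\|^2=\sum_i\lambda_i\Big[\sum_{j,l}w_{ij}(w_{il}+w_{jl})+w_{ii}^2\Big]\le\frac{2r^3\sigma^4}{\lambda}\le C\beta k\sigma^2.
$$

The triangle inequality in $L^2$, applied to Eq. (B4), now bounds the risk by $\frac12k\sigma^2(1+Ct+C\sqrt\beta)$. We have $\sqrt\beta\le2t$ and $\sqrt{\ln N/N}\le CN^{-1/3}\le Ct$. Including the cutoff, the risk is at most $(1+Ct)\,k/(4N)$. ∎

## Appendix C: The lower bounds

Both arguments use integration by parts in the manner of van Trees [23], which Ref. [18] applied to quantum estimation. The observer receives $\tilde\Psi^{\otimes N}$, and $J$ denotes the $d\times r$ matrix with $I_r$ on top and zeros below.

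### 1. Lower bounds of Theorems 1 and 2

We first linearize the fidelity. The construction is the variational formula for the $k$-support norm [24], used here with support size $r$.

**Lemma 3.** For each state $\hat\rho$ there is an operator $X$ with $0\le X\le I$ and $\mathrm{Tr}X=r$ such that

$$
F(P/r,\hat\rho)\le\mathrm{Tr}(PX)/r
$$

for every rank-$r$ projector $P$.

*Proof.* If $\hat\rho$ has rank at most $r$, let $X$ be a rank-$r$ projector containing its support, and set $S=\hat\rho$.

Otherwise choose $\tau>0$ so that $X=\min(I,\hat\rho/\tau)$ has trace $r$, and set $S=\max(\hat\rho,\tau I)$. Suppose $j$ eigenvalues of $\hat\rho$ are at least $\tau$. Then $j\le r$, and the remaining eigenvalues sum to $(r-j)\tau$.

In both cases $\sqrt{\hat\rho}=\sqrt X\sqrt S$, and the $r$ largest eigenvalues of $S$ sum to one. Let $Q$ project onto the row space of $P\sqrt{\hat\rho}$, which has dimension at most $r$. Then

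$$
rF=\|P\sqrt X\sqrt S\,Q\|_1^2\le\mathrm{Tr}(PX)\,\mathrm{Tr}(QS)\le\mathrm{Tr}(PX).\qquad∎
$$

Assume $r<d$, since the case $r=d$ is trivial. Draw $U$ from the Haar measure on $U(d)$, and set $\Psi=UJ/\sqrt r$ and $P=UJJ^\dagger U^\dagger$. Let $X$ be the operator that Lemma 3 assigns to the observer's estimate. Put

$$
f=\mathrm{Tr}(PX)/r,\qquad\varepsilon=1-\mathbb Ef.
$$

The risk is at least $\varepsilon$.

Let $Z_a$ run over the $(d-r)\times r$ matrix units and $i$ times these units, which makes $2r(d-r)$ matrices. Let $\partial_a$ be the derivative at $h=0$ along $Ue^{hT_a}$, where

$$
T_a=\begin{pmatrix}0&-Z_a^\dagger\\Z_a&0\end{pmatrix}.
$$

Then $\|\partial_a\Psi\|^2=1/r$. By Lemma 1,

$$
\sum_a\int(\partial_ap)^2/p\le8N(d-r).\tag{C1}
$$

Fix the outcome, and write $X_{11},X_{21},X_{22}$ for the blocks of $U^\dagger XU$. Direct differentiation gives

$$
\partial_af=\frac2r\,\mathrm{Re}\,\mathrm{Tr}(Z_a^\dagger X_{21}),\qquad
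\partial_a^2f=\frac2r\big[\mathrm{Tr}(X_{22}Z_aZ_a^\dagger)-\mathrm{Tr}(X_{11}Z_a^\dagger Z_a)\big].
$$

We have $\sum_aZ_a^\dagger Z_a=2(d-r)I$ and $\sum_aZ_aZ_a^\dagger=2rI$. Also, $X^2\le X$ implies

$$
\|X_{21}\|^2\le\mathrm{Tr}X_{11}-\|X_{11}\|^2\le rf(1-f).
$$

Therefore

$$
-\sum_a\partial_a^2f=4(df-r),\qquad\sum_a(\partial_af)^2\le\frac4r\,f(1-f).\tag{C2}
$$

Haar invariance allows integration by parts, so

$$
4\,\mathbb E(df-r)=\sum_a\iint\partial_ap\;\partial_af.
$$

Apply the Cauchy–Schwarz inequality with Eqs. (C1) and (C2), and use the concavity of $f(1-f)$. This yields

$$
r\,[(d-r)(1-\varepsilon)-r\varepsilon]^2\le2N(d-r)\,\varepsilon(1-\varepsilon).
$$

If $\varepsilon=1$ there is nothing to prove. Otherwise expand the square, drop $r^2\varepsilon^2$, and divide by $(d-r)(1-\varepsilon)$. We obtain

$$
r(d-r)(1-\varepsilon)\le(2N+2r^2)\,\varepsilon.
$$

This is the lower bound in Eq. (5). The case $r=1$ is the lower bound of Theorem 1. ∎

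For ordinary copies, take $\Xi=\Psi^{\otimes N}$. Then $\|\partial_a\Xi\|^2=N/r$, and replacing $Z_a$ by $iZ_a$ multiplies $\partial_a\Xi$ by $i$. The two squared derivatives of $p$ add up to $4|\langle\Xi|E|\partial_a\Xi\rangle|^2$, so the right side of Eq. (C1) is halved. This gives the comparison bound $r(d-r)/[N+r(d+r)]$ quoted in Sec. III B.

### 2. Lower bound of Theorem 3

Set $\eta^2=\sqrt{dr/N}$. We may assume $\eta\le1/10$, since otherwise the claim is trivial.

Let $\mathcal A$ be the real space of $d\times r$ matrices whose top block is Hermitian and traceless. It has dimension $k$. On the convex set $K=\{A\in\mathcal A:\|A\|_\infty\le\eta\}$, define

$$
\Psi_A=\frac{J+A}{\|J+A\|},\qquad\theta=\frac{A}{\sqrt r}.
$$

We have $\|J+A\|^2=r+\|A\|^2\in[r,\,r(1+\eta^2)]$. Thus $\theta\mapsto\Psi_A$ is 1-Lipschitz. The nonzero eigenvalues of $\rho_A=\Psi_A\Psi_A^\dagger$ are at least $(1-\eta)^2/[r(1+\eta^2)]\ge1/(2r)$, so $\rho_A\in\mathcal S_{r,\lambda}$.

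**Separation of the states.** Take $A,A'\in K$ and $U\in U(r)$, and put $B=A-A'$ and $S=I-U$. The matrix $B^\dagger J$ is Hermitian with operator norm at most $2\eta$, and $S+S^\dagger=SS^\dagger$. Hence $2\,\mathrm{Re}\,\mathrm{Tr}(B^\dagger JS)\ge-2\eta\|S\|^2$, and

$$
\begin{aligned}
\|B+(J+A')S\|^2&\ge\|B\|^2+[(1-\eta)^2-2\eta]\,\|S\|^2-2\eta\|B\|\|S\|\\
&\ge(1-2\eta^2)\|B\|^2.
\end{aligned}
$$

The left side equals $\|x-y\|^2$ for $x=J+A$ and $y=(J+A')U$. Their norms differ by at most $\eta\|B\|$. The identity

$$
\Big\|\frac x{\|x\|}-\frac y{\|y\|}\Big\|^2=\frac{\|x-y\|^2-(\|x\|-\|y\|)^2}{\|x\|\,\|y\|}
$$

then gives

$$
\|\Psi_A-\Psi_{A'}U\|^2\ge(1-4\eta^2)\|\theta-\theta'\|^2.\tag{C3}
$$

**Reduction to estimating $\theta$.** Pad each $\Psi_A$ with zero columns to size $d\times d$. Equation (C3) remains true for $U\in U(d)$, because in both cases the minimum over $U$ is $2-2\|\Psi_{A'}^\dagger\Psi_A\|_1$.

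The map $\Psi_AU\mapsto\theta$ is therefore well defined, with Lipschitz constant $(1-4\eta^2)^{-1/2}$. By Kirszbraun's theorem [25] it extends to all of $\mathbb C^{d\times d}$ with the same constant. Compose the extension with the projection onto $K/\sqrt r$, and let $\hat\theta$ be the resulting value at $\sqrt{\hat\rho}$. Then

$$
\zeta:=(1-4\eta^2)\|\hat\theta-\theta\|^2\le\min_U\|\sqrt{\hat\rho}-\Psi_AU\|^2=2(1-\sqrt F).
$$

Since $\zeta\le4\eta^2$,

$$
1-F\ge\zeta(1-\zeta/4)\ge(1-5\eta^2)\|\hat\theta-\theta\|^2.\tag{C4}
$$

**The prior.** Give $A$ the density $q^2$, where

$$
q(A)\propto\chi(A)\,e^{-\|A\|^2/(4\tau^2)},\qquad\chi(A)=\min\{1,(2-2\|A\|_\infty/\eta)_+\},\qquad\tau^2=\frac{c\eta^2}{d}.
$$

Without the factor $\chi$, this distribution is the orthogonal projection of a scaled Gaussian matrix onto $\mathcal A$. By Jensen's inequality it then has $\mathbb E\|A\|_\infty\le C\tau\sqrt d$. For small $c$, it gives probability at least $\frac12$ to the set where $\chi=1$. Since $\chi$ is $(2/\eta)$-Lipschitz,

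$$
\int\|\nabla_Aq\|^2\le\frac{16}{\eta^2}+\frac{k}{\tau^2}\le\frac{Ckd}{\eta^2}.
$$

In the coordinate $\theta$, the trace $I_0$ of the Fisher information of the prior is $4r$ times this integral. The multivariate van Trees inequality [23] states that

$$
\mathbb E\|\hat\theta-\theta\|^2\ge\frac{k^2}{\mathbb E\,\mathrm{Tr}\,I(\theta)+I_0},
$$

where $I(\theta)$ is the Fisher information matrix of the measurement. Lemma 1 gives $\mathrm{Tr}\,I(\theta)\le4Nk$. Therefore

$$
\mathbb E\|\hat\theta-\theta\|^2\ge\frac{k}{4N+Cdr/\eta^2}\ge\frac k{4N}\,(1-C\eta^2).
$$

Together with Eq. (C4), this proves the lower bound in Eq. (6). ∎
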